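\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\bil}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
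\DeclareMathOperator{\Coker}{Cok}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pdim}{proj.dim}

\begin{document}

\title{The $\tau$-defect of modules and of irreducible components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobi\'nski and Schr\"oer proved that a module $M$ over a finite-dimensional
algebra is $\tau$-regular precisely when its minimal projective presentation
has maximal rank. In other words, the $\tau$-defect $E(M)-c(M)$ and the rank
defect of $M$ vanish simultaneously. We extend this to all modules by proving
sharp inequalities between the two defects, in both directions. We then show
that the $\tau$-defect equals a sum of rank defects, up to a factor bounded in
terms of the algebra. We also extend Plamondon's description of the generically
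$\tau$-regular components to all irreducible components of module varieties: a
component of $\tau$-defect at most $t$ is determined by its $g$-vector and by an
element of a finite set which depends only on $t$ and the algebra. For
triangular algebras the dimension vector can be used in place of the $g$-vector.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents
\parskip2mm

\section{Introduction and main results}

We work over an algebraically closed field $K$ of arbitrary characteristic.
Let $A=KQ/I$ be a basic finite-dimensional algebra, where $Q$ has vertices
$1,\ldots,n$ and $I$ is admissible. We write $S(i)$, $P(i)$ and $I(i)$ for the
simple, the indecomposable projective and the indecomposable injective module
at $i$, and we set
$$
p:=\max_i\dim P(i),\qquad q:=\max_i\dim I(i).
$$

\subsection{Two defects of a module}
Let $M$ be a point of the variety $\md(A,\bd)$ of modules with dimension vector
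$\bd$, and let $\cO_M$ be its orbit. Put
$$
c(M):=\dim_M\md(A,\bd)-\dim\cO_M,\qquad E(M):=\dim\Hom_A(M,\tau M),
$$
where $\dim_M$ is the local dimension and $\tau$ is the Auslander--Reiten
translation. We call
$$
\delta(M):=E(M)-c(M)\ge 0
$$
the \emph{$\tau$-defect} of $M$. The modules with $\delta(M)=0$ are the
\emph{$\tau$-regular} ones. Let $\irr(A)$ be the set of irreducible components
of all varieties $\md(A,\bd)$, and for $\cZ\in\irr(A)$ let $\delta(\cZ)$ be the
generic value of $\delta$ on $\cZ$. The components with $\delta(\cZ)=0$ are
called \emph{generically $\tau$-regular}. They go back to Geiss, Leclerc and
Schr\"oer \cite{GLS12}.

For projective modules $P_1,P_0$ let $\br(P_1,P_0)$ be the dimension vector of
the image of a generic homomorphism $P_1\to P_0$. The \emph{rank defect} of
$f\colon P_1\to P_0$ is
$$
\brho(f):=\br(P_1,P_0)-\dimv\Ima(f)\in\N^n,
$$
and $\rho(f)$ denotes the sum of its entries. Thus $f$ has maximal rank if and
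only if $\rho(f)=0$. If $f_M\colon P_1^M\to P_0^M$ is a minimal projective
presentation of $M$, we put $\brho(M):=\brho(f_M)$ and $\rho(M):=\rho(f_M)$. The
\emph{$g$-vector} of $M$ is $g(M):=[P_1^M]-[P_0^M]\in\Z^n$, and $g(\cZ)$ is its
generic value on $\cZ$.

Plamondon \cite{P13} showed that the generically $\tau$-regular components are
obtained from cokernels of generic homomorphisms between projective modules,
and that they are determined by their $g$-vectors. Bobi\'nski and Schr\"oer
\cite[Theorem~1.1]{BS25} turned this into a statement on individual modules:
\begin{equation}\label{eq:BS}
\delta(M)=0\quad\Longleftrightarrow\quad\rho(M)=0 .
\end{equation}
In \cite{BS26} they study how these conditions behave under direct sums. We are
concerned with the relation between $\delta$ and $\rho$ when they do not vanish.

\subsection{Main results}
In our first theorem, parts (i) and (ii) each contain one implication of
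\eqref{eq:BS}.

\begin{Thm}\label{thm:A}
Let $M\in\md(A,\bd)$. Write $\brho(M)=(\rho_1,\ldots,\rho_n)$ and
$b_i:=\dim\Ext^2_A(M,S(i))$.
\begin{itemize}\itemsep2mm
\item[(i)] We have
$\displaystyle\ \delta(M)\le\sum_{i=1}^n\min\{\rho_i,b_i\}\max\{d_i,b_i\}$.
\item[(ii)] There are $s_1,\ldots,s_n\in\N$ with
$$
\sum_{j=1}^n s_j^2\le\delta(M)
\text{\quad and\quad}
\brho(M)\le\sum_{j=1}^n s_j\,\dimv P(j).
$$
In particular, $\rho(M)\le\dim(A)\sqrt{\delta(M)}$.
\item[(iii)] If $M$ is generic in an irreducible component, then {\rm(ii)} holds
with $\rad P(j)$ in place of $P(j)$. In particular,
$\rho(M)\le\dim(\rad A)\sqrt{\delta(M)}$.
\end{itemize}
\end{Thm}

These bounds are sharp, see Sections~\ref{ex:upper} and \ref{ex:lower}. The same
examples show that $\rho(M)$ alone does not determine the order of magnitude of
$\delta(M)$. To determine it, we add generic relations or generic generators to
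the presentation.

For $f\colon P_1\to P_0$ and $k\ge0$, let $\brho^{(k)}(f)$ and $\brho^{(-k)}(f)$
be the rank defects of
$$
(f,x)\colon P_1\oplus A^k\to P_0
\text{\quad and\quad}
\binom{f}{y}\colon P_1\to P_0\oplus A^k,
$$
respectively, where $x$ and $y$ are generic. They vanish for large $k$, since
then $x$ is surjective and $y$ is injective. Put
$$
R(f):=\sum_{k\in\Z}\sum_{i=1}^n\rho_i^{(k)}(f).
$$
The \emph{total rank defect} $R(M)$ is the minimum of $R(f)$, where $f$ runs
through those irreducible components of
$$
\{f\in\Hom_A(P_1^M,P_0^M)\mid\dimv\Coker(f)=\dimv M\}
$$
which contain $f_M$.

\begin{Thm}\label{thm:B}
Every $A$-module $M$ satisfies
$$
\frac1p\,R(M)\le\delta(M)\le 2q\,R(M).
$$
\end{Thm}

There are examples with $R(M)=(p-1)\delta(M)\ne0$ and examples with
$\delta(M)=(q-2)R(M)\ne0$, for arbitrarily large $p$ and $q$. So the first
constant is asymptotically optimal, and the second one is asymptotically optimal
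up to the factor $2$. We do not know whether this factor is needed.

For $g\in\Z^n$ let $w(g)$ be the minimum of $|\bil{g,\dimv L}|$, where $L$ runs
through the non-zero subquotients of $I(1),\ldots,I(n)$. This measures the
distance from $g$ to a fixed finite set of hyperplanes.

\begin{Thm}\label{thm:C}
There is a constant $C>0$, depending only on $A$, such that every $A$-module $M$
satisfies
$$
C^{-1}\rho(M)\bigl(\rho(M)+w(g(M))\bigr)\le\delta(M)\le
C\rho(M)\bigl(\rho(M)+|g(M)|\bigr).
$$
In particular, $f_M$ has maximal rank as soon as $\delta(M)\le w(g(M))/C$.
\end{Thm}

Thus for most $g$-vectors the hypothesis $\delta(M)=0$ in \eqref{eq:BS} can be
relaxed to a bound which is linear in $g(M)$. The two estimates in
Theorem~\ref{thm:C} have the same order on each closed cone which meets the
hyperplanes only in $0$. If $A$ is local, then $w(g)=|g|$, and they have the same
order for all modules.

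By \cite[Theorem~1.6]{BS25}, the algebra $A$ is hereditary exactly when $\delta$
vanishes on $\irr(A)$. This can now be strengthened.

\begin{Cor}\label{cor:D}
If $\delta$ is bounded on $\irr(A)$, then $A$ is hereditary.
\end{Cor}

Next, we show that every irreducible component comes from presentations which
have maximal rank subject to a constraint, and that the $\tau$-defect bounds the
size of this constraint. For $\cZ\in\irr(A)$ and $t\in\N$ consider the pairs
$(M,\varphi)$ with $M\in\cZ$ and $\varphi\in\Hom_A(M,D(A_A)^t)$. Let
$\kappa_t(\cZ)$ be the closure of the set of modules isomorphic to
$\Ima(\varphi)$, where $(M,\varphi)$ runs through the pairs with $\rk(\varphi)$ as
large as possible. Let $\irr_t(A)$ be the set of components which contain a module
embeddable into $D(A_A)^t$. This set is finite, and $\irr_0(A)=\{0\}$.

\begin{Thm}\label{thm:E}
Let $t\in\N$.
\begin{itemize}\itemsep2mm
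\item[(i)] The assignment $\cZ\mapsto(g(\cZ),\kappa_t(\cZ))$ defines an injective
map
$$
\{\cZ\in\irr(A)\mid\delta(\cZ)\le t\}\to\Z^n\times\irr_t(A).
$$
\item[(ii)] Suppose that $\delta(\cZ)\le t$, and let $M$ be generic in $\cZ$. Among
the homomorphisms $P_1^M\to P_0^M$ whose cokernel has a factor module in
$\kappa_t(\cZ)$, take those of maximal rank. Then $\cZ$ is the closure of the set of
modules isomorphic to their cokernels.
\item[(iii)] If $Q$ has no oriented cycles, then {\rm(i)} also holds with the
dimension vector of $\cZ$ in place of $g(\cZ)$.
\end{itemize}
\end{Thm}

In particular, at most $|\irr_t(A)|$ components of $\tau$-defect at most $t$ share
a $g$-vector or, in the triangular case, a dimension vector. For $t=0$, parts (i)
and (ii) are due to Plamondon, and (iii) is the uniqueness statement in
\cite[Theorem~1.5]{BS25}. The condition $\delta(\cZ)\le t$ cannot be weakened to
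$\delta(\cZ)\le t+1$, see Section~\ref{ex:components}. We do not describe the image
of the map in (i).

\subsection{Conventions}
Modules are finite-dimensional left modules, $D:=\Hom_K(-,K)$, and $0\in\N$. We
write $\hom$ and $\ext^i$ for the dimensions of $\Hom_A$ and $\Ext^i_A$. The
idempotent at the vertex $i$ is $e_i$, and $f_i\colon e_iM\to e_iN$ is the linear
map induced by $f\colon M\to N$. Vectors are compared entrywise, $\bil{-,-}$ is the
standard scalar product, and $|x|:=\sum_i|x_i|$. Varieties are reduced. A statement
holds for \emph{generic} points of an irreducible variety if it holds on a dense
open subset.

\subsection{Organization of the article}
Section~\ref{sec:strata} identifies the $\tau$-defect with a codimension. The upper
bounds in Theorems~\ref{thm:A} and \ref{thm:B} are proved in
Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}.
Theorem~\ref{thm:C} and Corollary~\ref{cor:D} are the subject of
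Section~\ref{sec:walls}. Section~\ref{sec:components} treats Theorem~\ref{thm:E} and
depends only on Section~\ref{sec:strata}.

\section{Varieties of modules and strata of presentations}\label{sec:strata}

\subsection{Projective presentations}
We use the following standard facts, see \cite[Lemmas~2.5, 2.7 and 3.3]{BS25}. A
homomorphism $f\colon P_1\to P_0$ of projective modules with cokernel $M$ is
isomorphic to $f_M\oplus 1_P\oplus(P_f\to0)$ for some projective modules $P$ and
$P_f$. Hence
\begin{equation}\label{eq:g}
[P_1]-[P_0]=g(M)+[P_f],
\end{equation}
and $P_f=0$ implies $\Ker(f)\subseteq\rad P_1$. Moreover,
\begin{equation}\label{eq:AR}
\bil{g(M),\dimv M}=E(M)-\hom(M,M).
\end{equation}
For generic $M$ in a component $\cZ$, the pair $(P_1^M,P_0^M)$ does not depend on
$M$. We denote it by $(P_1^\cZ,P_0^\cZ)$.

Whenever a pair $(P_1,P_0)$ is fixed, we write
$$
H:=\Hom_A(P_1,P_0),\qquad H_\bd:=\{f\in H\mid\dimv\Coker(f)=\bd\}.
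$$
The \emph{strata} $H_\bd$ are locally closed, and $\brho$ is constant on each of
them. Codimensions are taken in $H$. For $\cC\subseteq H_\bd$ let
$\Coker(\cC)\subseteq\md(A,\bd)$ be the set of modules isomorphic to $\Coker(f)$ for
some $f\in\cC$. Finally, let $G_\bd:=\prod_i\GL_{d_i}(K)$.

\subsection{Elementary morphisms}
Call a morphism $\alpha\colon X\to Y$ of varieties \emph{elementary} if it is a
composition of open immersions and of Zariski locally trivial fibrations with
irreducible fibre. Its \emph{relative dimension} is the sum $m$ of the dimensions of
these fibres. The following properties are clear for both types of factors, and they
are preserved under composition.

The map $\alpha$ is open, and $\dim_xX=\dim_{\alpha(x)}Y+m$ for all $x\in X$. Taking
preimages is a bijection from the irreducible components of $Y$ which meet
$\alpha(X)$ to the irreducible components of $X$. For each such component $Y'$, the
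restriction $\alpha^{-1}(Y')\to Y'$ is elementary.

\subsection{The $\tau$-defect as a codimension}
The next proposition is a pointwise form of the generic dimension formula in
\cite[Section~5.2]{BS25}. The variety $X$ in its proof is due to Derksen and Fei
\cite[Section~2]{DF15}.

\begin{Prop}\label{prop:codim}
Fix $(P_1,P_0)$ and $\bd$.
\begin{itemize}\itemsep2mm
\item[(i)] The rule $\cC\mapsto\cZ:=\overline{\Coker(\cC)}$ is a bijection from the
irreducible components of $H_\bd$ to the irreducible components of $\md(A,\bd)$ which
meet $\Coker(H_\bd)$. Dense open subsets of $\cC$ are sent by $\Coker$ to dense open
subsets of $\cZ$. Given a $G_\bd$-stable dense open subset of $\cZ$, a generic
$f\in\cC$ has its cokernel in it.
\item[(ii)] For $f\in H_\bd$ and $M\cong\Coker(f)$ we have
$$
\dim H-\dim_fH_\bd=\delta(M)+\hom(P_f,M).
$$
\end{itemize}
\end{Prop}

\begin{proof}
Let $X$ be the variety of triples $(f,\pi,M)$ with $M\in\md(A,\bd)$ such that
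$P_1\xrightarrow{f}P_0\xrightarrow{\pi}M\to0$ is an exact sequence of modules. Over
$H_\bd$ the cokernels of the maps $f_i$ form vector bundles, and $X$ is the product of
their frame bundles. So $X\to H_\bd$ is surjective and elementary of relative
dimension $\dim G_\bd$.

The pairs $(\pi,M)$ with $\pi\in\Hom_A(P_0,M)$ form a trivial vector bundle over
$\md(A,\bd)$, and surjectivity of $\pi$ is an open condition. If $\pi$ is surjective,
then so is $\Hom_A(P_1,\pi)$. Hence the triples with $\pi f=0$ form a vector bundle of
rank $\dim H-\hom(P_1,M)$ over this open set, and $X$ is open in that bundle. So
$X\to\md(A,\bd)$ is elementary as well. This proves (i), and it gives
$$
\dim_fH_\bd+\dim G_\bd=\dim_M\md(A,\bd)+\hom(P_0,M)+\dim H-\hom(P_1,M).
$$
Now (ii) follows from \eqref{eq:g}, \eqref{eq:AR} and
$\dim\cO_M=\dim G_\bd-\hom(M,M)$.
\end{proof}

In particular, $\delta(M)$ is the smallest codimension of a component of $H_\bd$
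through $f_M$. We say that a pair $(P_1,P_0)$ is \emph{adapted} to $\cZ\in\irr(A)$ if
it has the form $(P_1^\cZ\oplus P,P_0^\cZ\oplus P)$ with $P$ projective.

\begin{Cor}\label{cor:adapted}
Let $(P_1,P_0)$ be adapted to $\cZ$, and let $\cC$ correspond to $\cZ$. Then
$\codim\cC=\delta(\cZ)$, and $\Ker(f)\subseteq\rad P_1$ for generic $f\in\cC$.
\end{Cor}

\begin{proof}
For generic $f\in\cC$ we have $P_f=0$ by \eqref{eq:g}, and
$\dim_fH_\bd=\dim\cC$.
\end{proof}

\section{Upper bounds for the $\tau$-defect}\label{sec:upper}

\subsection{Schur complements}\label{subsec:schur}
Fix $f\in H_\bd$, and put $B:=\Ker(f)$. For each $i$ choose decompositions of vector
spaces
$$
e_iP_1=U_i\oplus e_iB,\qquad e_iP_0=\Ima(f_i)\oplus V_i .
$$
For $h\in H$ write
$h_i=\left(\begin{smallmatrix}h_{11}&h_{12}\\h_{21}&h_{22}\end{smallmatrix}\right)$
accordingly. On an open neighbourhood $\cN$ of $f$ the block $h_{11}$ is invertible for
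every $i$, and we define
$$
\sigma_i(h):=h_{22}-h_{21}h_{11}^{-1}h_{12}\colon e_iB\to V_i .
$$
Then $\rk(h_i)=\rk(f_i)+\rk\sigma_i(h)$. Therefore $\rk\sigma_i(h)\le\rho_i(f)$, and
$H_\bd\cap\cN$ is the common zero set of $\sigma_1,\ldots,\sigma_n$.

\subsection{The bound in terms of the rank defect}
We need the following height estimate. It is a non-linear version of Flanders' theorem
\cite{Fl62} on spaces of matrices of bounded rank.

\begin{Thm}[{Eisenbud, Huneke, Ulrich \cite[Theorem~A with $i=1$]{EHU04}}]
\label{thm:EHU}
Consider a $d\times b$ matrix of rank $r$ with entries in the maximal ideal of a regular
local ring. Then its entries generate an ideal of height at most $r\max\{d,b\}$.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Take $f=f_M$, so that $b_i=[\tp B:S(i)]$. Choose subspaces $T_i\subseteq e_iB$ of
dimension $b_i$ which together generate $B$. For $h\in\cN$ put
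$$
T_i(h):=\{(-h_{11}^{-1}h_{12}z,\,z)\mid z\in T_i\}\subseteq U_i\oplus e_iB,
$$
and let $B(h)$ be the submodule of $P_1$ generated by all $T_i(h)$. We have $B(f)=B$, and
$\dim B(h)$ is lower semicontinuous. After shrinking $\cN$ we may thus assume that
$\dim B(h)\ge\dim B$ for all $h\in\cN$.

Suppose that $\sigma_i(h)$ vanishes on $T_i$ for all $i$. Then $h$ kills all $T_i(h)$, and
hence it kills $B(h)$. So $\rk(h)\le\rk(f)$, which forces $\sigma_i(h)=0$ for all $i$.
Consequently, $H_\bd\cap\cN$ is the common zero set of the matrices $\sigma_i|_{T_i}$.

Over the local ring of $H$ at $f$, the matrix $\sigma_i|_{T_i}$ has size $d_i\times b_i$,
rank at most $\min\{\rho_i,b_i\}$, and entries in the maximal ideal. In a regular local ring
the height of a sum of ideals is at most the sum of their heights. So the claim follows from
Theorem~\ref{thm:EHU} and Proposition~\ref{prop:codim}(ii).
\end{proof}

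\subsection{The bound in terms of the total rank defect}

\begin{Prop}\label{prop:upperR}
Let $f\in H_\bd$. Every irreducible component of $H_\bd$ through $f$ has codimension at most
$q(R(f)+\rho(f))\le 2qR(f)$.
\end{Prop}

\begin{proof}
For large $l$ choose an epimorphism $x\colon A^l\to P_0$ and a monomorphism
$y\colon P_1\to A^l$. Let $x^k\colon A^k\to P_0$ and $y^k\colon P_1\to A^k$ consist of their
first $k$ components. Taking $x$ and $y$ generic, we can assume that $x^k$ and $y^k$ compute
$\brho^{(k)}:=\brho^{(k)}(f)$ and $\brho^{(-k)}:=\brho^{(-k)}(f)$ for all $0\le k\le l$.

Fix $i$. Choose subspaces $0=V^0\subseteq V^1\subseteq\cdots\subseteq V^l$ with
$$
V^k\subseteq\Ima(x^k_i),\qquad\Ima(f_i)\oplus V^k=\Ima(f_i)+\Ima(x_i^k).
$$
The same construction for the transposed maps gives, after taking annihilators, subspaces
$e_iP_1=U^0\supseteq U^1\supseteq\cdots\supseteq U^l$ with
$$
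U^k\supseteq\Ker(y_i^k),\qquad U^k+e_iB=e_iP_1,\qquad
U^k\cap e_iB=\Ker(y^k_i)\cap e_iB=:B^k .
$$
We use $V_i:=V^l$ and $U_i:=U^l$ in Section~\ref{subsec:schur}. Then $U^k=U_i\oplus B^k$. The
quotients $V^{k+1}/V^k$ and $B^k/B^{k+1}$ have dimension at most $\dim e_iA\le q$.

Let $h\in\cN$. By the definition of the rank defects,
\begin{align*}
\dim(\Ima(h_i)+V^k)&\le\dim(\Ima(h_i)+\Ima(x_i^k))\le\rk(f_i)+\dim V^k+\rho_i^{(k)},\\
\dim(\Ker(h_i)\cap U^k)&\ge\dim(\Ker(h_i)\cap\Ker(y_i^k))\ge\dim B^k-\rho_i^{(-k)} .
\end{align*}
Passing to Schur complements, we obtain
\begin{equation}\label{eq:schubert}
\rk\bigl(e_iB\xrightarrow{\sigma_i(h)}V_i\to V_i/V^k\bigr)\le\rho_i^{(k)},\qquad
\rk\bigl(\sigma_i(h)|_{B^k}\bigr)\le\rho_i^{(-k)} .
\end{equation}

We estimate the dimension of the set of linear maps $e_iB\to V_i$ of a given rank $r$ which
satisfy \eqref{eq:schubert}. Refine $(V^k)_k$ to a complete flag $(F^a)_a$ with $\dim F^a=a$.
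Let $L$ be the image of such a map, and let $a_1<\cdots<a_r$ be the indices at which
$\dim(L\cap F^a)$ jumps. The Schubert cell of $L$ has dimension
$a_1+\cdots+a_r-\binom{r+1}{2}$, and
$$
a_1+\cdots+a_r=\sum_{a=0}^{d_i-1}\dim\frac{L}{L\cap F^a}
\le q\sum_{k=0}^{l-1}\dim\frac{L}{L\cap V^k}\le q\sum_{k\ge0}\rho_i^{(k)} .
$$
The analogous estimate, with $\rho_i^{(-k)}$ in place of $\rho_i^{(k)}$, holds for the image of
the transposed map and the flag of annihilators of the $B^k$. The maps with given image and
kernel form a variety of dimension $r^2\le 2\binom{r+1}2$. So our set has dimension at most
$q\sum_{k\ge0}(\rho_i^{(k)}+\rho_i^{(-k)})$.

It follows that the image of the morphism $(\sigma_1,\ldots,\sigma_n)$ on $\cN$ has dimension at
most $q(R(f)+\rho(f))$. Its fibre over $0$ is $H_\bd\cap\cN$, and the theorem on the dimension of
fibres gives the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:B}]
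Choose a component $\cC$ of the stratum of $f_M$ with $f_M\in\cC$ and some $f\in\cC$ with
$R(f)=R(M)$. Then $\delta(M)\le\codim\cC\le2qR(f)$.
\end{proof}

\subsection{Examples}\label{ex:upper}

\subsubsection{}
Let $Q$ be the quiver $3\to2\to1\leftarrow4\leftarrow5$, let $I$ be generated by the paths of length
two, and let
$$
M=S(3)^x\oplus P(2)^y\oplus S(1)^z\oplus S(5)^v .
$$
For $h$ near $f_M$, the difference $\rk(h)-\rk(f_M)$ is the rank of the scalar matrix which describes
the component $P(2)^x\to P(2)^y$ of $h$. Hence
$$
\delta(M)=xy,\quad\brho(M)=(\min\{x,y\},0,0,0,0),\quad d_1=y+z,\quad b_1=x+v .
$$
Let $r\le\min\{d,b\}$. Take $(x,y,z,v)=(r,d,0,b-r)$ if $d\ge b$, and $(x,y,z,v)=(b,r,d-r,0)$ otherwise.
Then $(\rho_1,d_1,b_1)=(r,d,b)$, and equality holds in Theorem~\ref{thm:A}(i).

\subsubsection{}
Let $Q$ consist of arrows $a\colon2\to1$ and $b\colon3\to2$ and of $m\ge1$ arrows $4\to2$. Let $I=(ab)$,
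so that $q=m+2$. For $M=S(3)\oplus P(4)$ we have $H=\Hom_A(P(2),P(3)\oplus P(4))=K\oplus K^m$, and the
stratum of $f_M$ is $(K\setminus0)\times0$. Thus $\delta(M)=m$ and $\rho(M)=1$. Both projective modules
are direct summands of $A$, so $\brho^{(k)}=0$ for $k\neq0$. We get $\delta(M)=(q-2)R(M)$.

\section{Lower bounds for the $\tau$-defect}\label{sec:lower}

\subsection{Young diagrams as complements}
By a \emph{Young diagram} we mean a finite set of pairs of positive integers which is closed under
decreasing either coordinate. The following lemma is an instance of the familiar degeneration to a
Borel-fixed subspace, which is used for spaces of matrices in \cite{DKK06}, for example.

\begin{Lem}\label{lem:young}
Let $F_j$ and $W_j$ be finite-dimensional vector spaces, and let $T$ be a subspace of
$\bigoplus_{j=1}^n\Hom_K(F_j,W_j)$. There are bases of all $F_j$ and $W_j$ and Young diagrams
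$\lambda_1,\ldots,\lambda_n$ such that the matrix units $E^j_{ab}$ with $(a,b)\in\lambda_j$ form a basis of
a complement of $T$.
\end{Lem}

\begin{proof}
Start with arbitrary bases. In $G:=\prod_j\GL(W_j)\times\GL(F_j)$ consider the Borel subgroup which acts
by rescaling, by adding multiples of rows to later rows, and by adding multiples of columns to later
columns. By Borel's theorem it fixes a point $T_0$ in the closure of the orbit $GT$ in the Grassmannian.

The matrix units have pairwise different weights for the diagonal torus, so $T_0$ is spanned by matrix
units. If $E^j_{ab}\in T_0$, then $E^j_{a'b'}\in T_0$ for all $a'\ge a$ and $b'\ge b$. Hence the remaining
matrix units are indexed by Young diagrams. Their span $S$ is a complement of $T_0$. Being a complement of
$S$ is an open condition, so $S$ is a complement of $\gamma T$ for some $\gamma\in G$. Now transport the
bases by $\gamma^{-1}$.
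\end{proof}

\subsection{Perturbations through small projective modules}
We combine Lemma~\ref{lem:young} with a tangent space computation in the style of Terracini's lemma. The
number $s_{jk}$ below will be the length of the $k$th diagonal of $\lambda_j$.

\begin{Thm}\label{thm:lower}
Let $\cC$ be an irreducible locally closed subset of $H$. There are $s_{jk}\in\N$, for $1\le j\le n$ and
$k\in\Z$, with
$$
\sum_{j,k}s_{jk}=\codim\cC\text{\quad and\quad}\sum_js_{j0}^2\le\codim\cC,
$$
such that a generic $f\in\cC$ satisfies
\begin{equation}\label{eq:diag}
\brho^{(k)}(f)\le\sum_{j=1}^ns_{jk}\,\dimv P(j)\qquad\text{for all }k\in\Z .
\end{equation}
If $\Ker(f)\subseteq\rad P_1$ for generic $f\in\cC$, then for $k=0$ one can replace $P(j)$ by $\rad P(j)$.
\end{Thm}

\begin{proof}
Write $P_1=\bigoplus_jP(j)\otimes_KF_j$, so that $H=\bigoplus_j\Hom_K(F_j,e_jP_0)$. Apply
Lemma~\ref{lem:young} to the tangent space $T$ of $\cC$ at a smooth point $f^\circ$. The $a$th basis vector of
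$e_jP_0$ defines a homomorphism $\iota_{ja}\colon P(j)\to P_0$, and the $b$th coordinate on $F_j$ defines a
projection $\pi_{jb}\colon P_1\to P(j)$. We have $E^j_{ab}=\iota_{ja}\pi_{jb}$. For indices out of range we
let $\iota_{ja}$ and $\pi_{jb}$ be zero.

Let $s_{jk}$ be the number of $(a,b)\in\lambda_j$ with $a-b=k$. These numbers add up to $\codim\cC$. The
diagram $\lambda_j$ contains a square with side length $s_{j0}$, so $\sum_js_{j0}^2\le\codim\cC$.

For large $|k|$ the function $\brho^{(k)}$ vanishes on all of $H$. It is therefore enough to prove
\eqref{eq:diag} for one $k$ at a time. Put $s_j:=s_{jk}$ and $P:=\bigoplus_jP(j)^{s_j}$. Let
$\xi^\circ\colon P\to P_0$ have the components $\iota_{ja}$ with $a\le s_j$, and let $\eta^\circ\colon P_1\to P$
have the components $\pi_{jb}$ with $b\le s_j$.

Assume first that $k\ge0$. Then $(s_j+k+1,s_j+1)\notin\lambda_j$, so each $(a,b)\in\lambda_j$ satisfies
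$a\le s_j+k$ or $b\le s_j$. Consider the irreducible variety of tuples
$$
f\in\cC,\quad x\colon A^k\to P_0,\quad\psi\colon P_1\to A^k,\quad\xi\colon P\to P_0,\quad\eta\colon P_1\to P,
$$
and the morphism
$$
\Phi(f,x,\psi,\xi,\eta):=(f+x\psi+\xi\eta,\;x)\in\Hom_A(P_1\oplus A^k,P_0).
$$
Let $x^\circ\colon A^k=\bigoplus_jP(j)^k\to P_0$ have the components $\iota_{ja}$ with $s_j<a\le s_j+k$. At the
smooth point $(f^\circ,x^\circ,0,\xi^\circ,\eta^\circ)$ the differential of $\Phi$ is
$$
(\dot f,\dot x,\dot\psi,\dot\xi,\dot\eta)\mapsto
(\dot f+x^\circ\dot\psi+\xi^\circ\dot\eta+\dot\xi\eta^\circ,\;\dot x).
$$
The terms $x^\circ\dot\psi+\xi^\circ\dot\eta$ produce all $E^j_{ab}$ with $a\le s_j+k$, the term
$\dot\xi\eta^\circ$ produces all $E^j_{ab}$ with $b\le s_j$, and $\dot f$ runs through $T$. So the differential is
surjective, and $\Phi$ is dominant.

The tuples which $\Phi$ maps to homomorphisms of maximal rank thus form a non-empty open set. Its projection to
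$\cC$ is dense and open. For each such tuple we have
$$
\br(P_1\oplus A^k,P_0)=\dimv\Ima(f+x\psi+\xi\eta,\,x)\le\dimv\Ima(f,x)+\dimv P .
$$
This proves \eqref{eq:diag}.

Now let $k=-m<0$. Then each $(a,b)\in\lambda_j$ satisfies $a\le s_j$ or $b\le s_j+m$. We use
$$
\Phi(f,y,\psi,\xi,\eta):=\binom{f+\psi y+\xi\eta}{y},
\qquad y\colon P_1\to A^m,\quad\psi\colon A^m\to P_0 .
$$
Let $y^\circ$ have the components $\pi_{jb}$ with $s_j<b\le s_j+m$. At
$(f^\circ,y^\circ,0,\xi^\circ,\eta^\circ)$ the differential has the entries
$\dot f+\dot\psi y^\circ+\xi^\circ\dot\eta+\dot\xi\eta^\circ$ and $\dot y$, so it is again surjective. The maps
$\binom{f+\psi y}{y}$ and $\binom{f}{y}$ have isomorphic images, and \eqref{eq:diag} follows as before.

For the last assertion let $k=0$. Then $\eta^\circ$ is surjective. For a generic triple $(f,\xi,\eta)$, the map
$\eta$ is therefore surjective, $f':=f+\xi\eta$ has maximal rank, and $\Ker(f)\subseteq\rad P_1$. Put
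$L:=f(\Ker\eta)=f'(\Ker\eta)$. Then $\Ima(f')/L$ is a factor module of $P$, whereas
$\Ima(f)/L\cong P/\eta(\Ker f)$ maps onto $\tp P$. Hence $\brho(f)\le\dimv\rad P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii),(iii) and of the lower bound in Theorem~\ref{thm:B}]
By Proposition~\ref{prop:codim}, the stratum of $f_M$ has a component $\cC$ through $f_M$ of codimension $\delta(M)$.
Apply Theorem~\ref{thm:lower} to $\cC$. Since $\brho$ is constant on $\cC$, the case $k=0$ gives
Theorem~\ref{thm:A}(ii) with $s_j:=s_{j0}$. For the bound on $\rho(M)$ note that $s_j\le\sqrt{\delta(M)}$. Part (iii)
follows in the same way, using Corollary~\ref{cor:adapted}. Summing \eqref{eq:diag} over all $k$ and all vertices, we
get $R(M)\le R(f)\le p\,\delta(M)$.
\end{proof}

Direct sums of copies of a $\tau$-regular module need not be $\tau$-regular \cite{BS26}. If this happens, then the
$\tau$-defect grows quadratically.

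\begin{Cor}
For each module $M$, either all $M^t$ are $\tau$-regular, or $\liminf_{t\to\infty}\delta(M^t)/t^2>0$.
\end{Cor}

\begin{proof}
The function $t\mapsto\rho(M^t)$ is non-negative and superadditive. If it is zero, use Theorem~\ref{thm:A}(i). If
$\rho(M^m)>0$, then $\rho(M^t)\ge\lfloor t/m\rfloor$, and we use Theorem~\ref{thm:A}(ii).
\end{proof}

\subsection{Examples}\label{ex:lower}

\subsubsection{}
Let $A=K[x_1,\ldots,x_m]/(x_1,\ldots,x_m)^2$ with $m\ge2$, and let $M=(A/Ax_1)^s$. A homomorphism $A^s\to A^s$ has the
form $h=X_0+\sum_lx_lX_l$ with scalar matrices $X_l$. If $X_1$ is invertible, then $\rk(h)\ge s+(m-1)\rk(X_0)$, since
the matrix of $h$ has a block triangular submatrix with diagonal $X_1,X_0,\ldots,X_0$. If moreover $X_0=0$, then $h$ is a
minimal presentation of rank $s$.

So near $f_M$ the stratum is given by $X_0=0$, and
$$
\delta(M)=s^2,\qquad\rho(M)=ms=\dim(\rad A)\sqrt{\delta(M)} .
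$$
The same values hold for a generic module in the component through $M$. Thus Theorem~\ref{thm:A}(iii) is attained for all
$m$ and $s$. For $s\le m$, the only possible choice in Theorem~\ref{thm:A}(ii) is $s_1=s$, and then $s_1^2=\delta(M)$. For
$s=1$ we get $R(M)=m=(p-1)\delta(M)$.

\subsubsection{}
For $A=K[x]/(x^2)$ and $M=S(1)^2$ we have $\delta(M)=\rho(M)=2$. So Theorem~\ref{thm:A}(iii) does not extend to all modules.

\subsubsection{}
For the path algebra of $1\leftarrow2$ and $M=S(1)^2\oplus S(2)^2$ we have $\delta(M)=0$ and $\brho^{(1)}(f_M)=(1,0)$. So
$R(M)$ cannot be replaced by $R(f_M)$ in Theorem~\ref{thm:B}.

\section{The $\tau$-defect and the $g$-vector}\label{sec:walls}

\subsection{Generic homomorphism spaces}
For a pair $(P_1,P_0)$ and a module $L$ put $\theta(L):=\hom(P_0,L)-\hom(P_1,L)$. Let $\Gr_\bmm(N)$ be the variety of
submodules of $N$ with dimension vector $\bmm$. The following dimension count goes back to Schofield \cite{S92} and
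Crawley-Boevey \cite{CB96}. For presentations compare \cite{F23} and \cite[Lemma~2.2]{MP26}.

\begin{Lem}\label{lem:count}
For each module $N$ we have
$$
\min_{f\in H}\hom(\Coker(f),N)\le\max_{U\subseteq N}\bigl(\theta(U)+\dim\Gr_{\dimv U}(N)\bigr).
$$
\end{Lem}

\begin{proof}
Let $m$ be the left-hand side. The pairs $(f,\varphi)\in H\times\Hom_A(P_0,N)$ with $\varphi f=0$ form a variety of dimension
at least $\dim H+m$. For a fixed submodule $U$, the set of pairs with $\Ima(\varphi)=U$ is empty or has dimension
$\dim H+\theta(U)$. Now let $U$ vary.
\end{proof}

\subsection{Persistence of the rank defect}

\begin{Prop}\label{prop:wall}
Every module $M$ satisfies
$$
\delta(M)\ge\frac{\rho(M)}{pq}\Bigl(w(g(M))-\frac{q^2}{4}\Bigr).
$$
\end{Prop}

\begin{proof}
Take $(P_1,P_0)=(P_1^M,P_0^M)$, and put $w:=w(g(M))$. We may assume that $w>q^2/4$. Set
$$
k_0:=\lfloor(w-q^2/4)/q\rfloor,\qquad\theta_k(L):=\theta(L)-k\dim L .
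$$
For $k\ge0$, the functions $\theta_k$ and $\theta_{-k}$ belong to the pairs $(P_1\oplus A^k,P_0)$ and $(P_1,P_0\oplus A^k)$.

Fix $i$, and put $N:=I(i)$. Let $m_k$ be the minimum in Lemma~\ref{lem:count} for the pair belonging to $\theta_k$. Choose a
submodule $T\subseteq N$ with $\theta(T)$ maximal. For each submodule $U\ne T$ we have
$$
\theta(T)-\theta(U)=\theta(T/(T\cap U))-\theta((T+U)/T)\ge w .
$$
Indeed, $\theta(T/(T\cap U))\ge0\ge\theta((T+U)/T)$, and at least one of these two subquotients of $N$ is non-zero. In particular,
$\Gr_{\dimv T}(N)$ is a point. For $|k|\le k_0$ and $U\neq T$ we get
$$
\theta_k(U)+\dim\Gr_{\dimv U}(N)\le\theta_k(T)-w+|k|q+q^2/4\le\theta_k(T).
$$
So Lemma~\ref{lem:count} gives $m_k\le\theta_k(T)$ for $|k|\le k_0$.

For $f\in H$ with cokernel $X$ put
$$
\alpha:=\hom(X,T)-\theta(T)\ge0,\qquad\beta:=\hom(X,N)-\hom(X,T)\ge0 .
$$
As these inequalities hold for all $f$, we have $m_0=\theta(T)$. Since $\hom(X,N)=[X:S(i)]$, it follows that
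$\rho_i(f)=\alpha+\beta$.

Let $1\le k\le k_0$. For each $x\colon A^k\to P_0$ we have
$$
\hom(\Coker(f,x),N)\ge\hom(X,T)-k\dim T=\theta_k(T)+\alpha .
$$
Thus $\rho_i^{(k)}(f)\ge\alpha$. Next, view $\Hom_A(X,N)$ and $\Hom_A(P_0,T)$ as subspaces of $\Hom_A(P_0,N)$. The space
$$
\bigl(\Hom_A(P_0,T)+\Hom_A(X,N)\bigr)\oplus\Hom_A(A^k,T)
$$
has dimension $\hom(P_0,T)+\beta+k\dim T$. For each $y\colon P_1\to A^k$, composition with $\binom fy$ maps it into
$\Hom_A(P_1,T)$. The kernel has dimension at least $\theta_{-k}(T)+\beta$, so $\rho_i^{(-k)}(f)\ge\beta$.

Summing over $k$ and $i$ yields $R(f)\ge(k_0+1)\rho(f)$ for all $f\in H$. Hence $R(M)\ge(k_0+1)\rho(M)$, and we conclude by
Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We omit $M$ from the notation. Proposition~\ref{prop:wall} and Theorem~\ref{thm:A}(ii) give
$$
\rho(\rho+w)\le(1+q^2/4)\rho^2+pq\,\delta\le\bigl((1+q^2/4)(\dim A)^2+pq\bigr)\delta .
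$$
Let $C'\ge1$ be an upper bound for all $\ext^2(S(j),S(i))$. Then $b_i\le C'\dim M$, and Theorem~\ref{thm:A}(i) gives
$\delta\le C'\rho\dim M$. A homomorphism $P_1^M\to P_0^M$ which is the identity on a maximal common direct summand has a cokernel of
dimension at most $p|g|$. Therefore $\dim M\le\rho+p|g|$, and the upper bound follows.
\end{proof}

\subsection{Algebras with bounded $\tau$-defect}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Suppose that $S$ is a simple module with $\pdim(S)\ge2$. Let $\cZ_m$ be the closure of the set of modules $X$ which admit an exact
sequence
$$
0\to A^m\to X\to S\to0 .
$$
The generic extension of a component by a projective module is a component \cite[Corollary~1.4]{CBS02}, so $\cZ_m\in\irr(A)$.

Each such $X$ has a presentation $P_1^S\to P_0^S\oplus A^m$. By \eqref{eq:g} we get $g(X)\le g(S)-(m,\ldots,m)$. For $m\ge|g(S)|$ this
implies that $w(g(X))\ge m-|g(S)|$, and that $P_1^X$ is isomorphic to a direct summand of $P_0^X$. Since
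$\Ext_A^2(X,-)\cong\Ext_A^2(S,-)\ne0$, the map $f_X$ is not injective, and hence $\rho(X)\ge1$. Now Theorem~\ref{thm:C} shows that
$\delta(\cZ_m)\to\infty$.
\end{proof}

\section{Irreducible components of bounded $\tau$-defect}\label{sec:components}

\subsection{Presentations with a prescribed factor module}
Fix $t\in\N$, and put $J:=D(A_A)^t$. There is a natural isomorphism $\Hom_A(M,J)\cong D(M)^t$. So the pairs $(M,\varphi)$ with
$M\in\md(A,\bd)$ and $\varphi\colon M\to J$ form a vector bundle of rank $t|\bd|$ over $\md(A,\bd)$.

Over a component $\cZ$, the pairs with $\rk(\varphi)$ maximal form a dense open subset, and $\bmm:=\dimv\Ima(\varphi)$ is constant on it.
The frame bundle of the images over this subset is irreducible, and $\kappa_t(\cZ)$ is the closure of its image in $\md(A,\bmm)$. In
particular, $\kappa_t(\cZ)$ does not change if we restrict $M$ to a dense open subset of $\cZ$.

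For a pair $(P_1,P_0)$ and $\cW\in\irr(A)$ put
$$
H(\cW):=\{f\in H\mid\Coker(f)\text{ has a factor module in }\cW\}.
$$

\begin{Thm}\label{thm:seed}
Let $\cZ$ be a component of $\md(A,\bd)$ with $\delta(\cZ)\le t$. Then $\cW:=\kappa_t(\cZ)$ belongs to $\irr_t(A)$. If $(P_1,P_0)$ is adapted
to $\cZ$ and $\cC$ is the corresponding component of $H_\bd$, then $H(\cW)$ is constructible and
$$
\overline{H(\cW)}=\overline{\cC}.
$$
\end{Thm}

\begin{proof}
We decompose the variety
$$
Y:=\{(f,\varphi)\in H\times\Hom_A(P_0,J)\mid\varphi f=0\}
$$
in two ways.

For a component $\cC'$ of a stratum $H_{\bd'}$ let $Y_{\cC'}$ be its preimage in $Y$. This is a vector bundle of rank $t|\bd'|$ over $\cC'$.
Finitely many of these irreducible sets cover $Y$. So $Y_\cC$ lies in an irreducible component of $Y$ of the form $\overline{Y_{\cC'}}$. Then
$\cC\subseteq\overline{\cC'}$, and therefore $\bd'\le\bd$. If $\bd'=\bd$, then $\cC'=\cC$. Otherwise, Corollary~\ref{cor:adapted} gives
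$$
\dim Y_{\cC'}\le\dim H+t(|\bd|-1)\le\dim H-\delta(\cZ)+t|\bd|=\dim Y_\cC .
$$
In either case, $Y':=\overline{Y_\cC}$ is an irreducible component of $Y$.

Let $Y^\bmm$ be the locally closed subset of $Y$ on which $\dimv\Ima(\varphi)=\bmm$, with $\bmm$ as above. By Proposition~\ref{prop:codim}(i), the
set $\Coker(\cC)$ is dense and open in $\cZ$. Hence $Y_\cC\cap Y^\bmm$ is dense and open in $Y'$, and $\cW$ is the closure of the set of modules
isomorphic to $\Ima(\varphi)$ with $(f,\varphi)\in Y_\cC\cap Y^\bmm$. It also follows that $Y'\cap Y^\bmm$ is an irreducible component of $Y^\bmm$.

Let $X$ be the variety of triples $(U,\pi,f)$, where $U\in\md(A,\bmm)$, the map $\pi\colon P_0\to U$ is an epimorphism, and $f\in H$ satisfies
$\pi f=0$. Let $\widetilde X$ consist of such triples together with a monomorphism $\iota\colon U\to J$. We have morphisms
$$
Y^\bmm\xleftarrow{\ \alpha\ }\widetilde X\longrightarrow X\longrightarrow\md(A,\bmm),\qquad\alpha(U,\pi,f,\iota):=(f,\iota\pi).
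$$
All three are elementary. For $X\to\md(A,\bmm)$ this was seen in the proof of Proposition~\ref{prop:codim}. The variety $\widetilde X$ is open in a
vector bundle over $X$. Finally, $\alpha$ is the product of the frame bundles of the vector bundles $\Ima(\varphi_i)$ on $Y^\bmm$.

Consequently, $\widetilde X':=\alpha^{-1}(Y'\cap Y^\bmm)$ is a component of $\widetilde X$, and it is the preimage of a component of $\md(A,\bmm)$. The
set $\alpha^{-1}(Y_\cC\cap Y^\bmm)$ is dense in $\widetilde X'$, so this component is $\cW$. This proves that $\cW\in\irr_t(A)$.

The preimage $X'$ of $\cW$ in $X$ is irreducible, and its image in $H$ is $H(\cW)$. So $H(\cW)$ is constructible. As $\widetilde X'\to X'$ is dominant,
$\overline{H(\cW)}$ is the closure of the image of $\widetilde X'$ in $H$. This is the closure of the image of $Y'$, which is $\overline\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}(i),(ii)]
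The map in (i) is well defined by Theorem~\ref{thm:seed}. Suppose that it sends both $\cZ$ and $\cZ'$ to $(g,\cW)$. Then the pair
$(P_1^\cZ\oplus P_0^{\cZ'},P_0^\cZ\oplus P_0^{\cZ'})$ is adapted to $\cZ$ and to $\cZ'$. The corresponding components $\cC$ and $\cC'$ of strata are both
dense and open in $\overline{H(\cW)}$. So they lie in the same stratum and are equal. Thus $\cZ=\cZ'$.

For (ii) take the pair $(P_1^\cZ,P_0^\cZ)$. The elements of maximal rank in $\overline\cC$ are those of $\overline\cC\cap H_\bd=\cC$. By
Theorem~\ref{thm:seed}, the set $H(\cW)\cap\cC$ contains a dense open subset of $\cC$, and so it is the set of elements of maximal rank in $H(\cW)$. Now use
Proposition~\ref{prop:codim}(i).
\end{proof}

\subsection{Triangular algebras}

\begin{proof}[Proof of Theorem~\ref{thm:E}(iii)]
Number the vertices such that $e_iP(j)=0$ for $i>j$. We also have $e_i\rad P(i)=0$. Let $\cZ$ and $\cZ'$ be components of $\md(A,\bd)$ of $\tau$-defect at
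most $t$ with $\kappa_t(\cZ)=\kappa_t(\cZ')=:\cW$. Choose pairs $(P_1,P_0)$ and $(P_1',P_0)$ adapted to $\cZ$ and $\cZ'$, with the same
$P_0=P_0^\cZ\oplus P_0^{\cZ'}$.

Write $P_1=\bigoplus_jP(j)^{a_j}$ and $P_1^{>i}:=\bigoplus_{j>i}P(j)^{a_j}$. Then $e_i\rad P_1=e_iP_1^{>i}$. Let $\cC$ correspond to $\cZ$, and let $f$ be
generic in $\cC$. Since $\Ker(f)\subseteq\rad P_1$, we have $\tp P_1\cong\tp\Ima(f)$, and hence
$$
a_i=\dim e_iP_0-d_i-\dim e_if(P_1^{>i}).
$$
By Theorem~\ref{thm:seed} and semicontinuity, the last term is the maximum of $\dim e_ih(P_1^{>i})$ for $h\in H(\cW)$. By restriction and by extension by zero,
this equals the maximum of $\dim e_i\Ima(h')$ over all $h'\colon P_1^{>i}\to P_0$ whose cokernel has a factor module in $\cW$.

Thus $a_i$ is determined by $P_0$, $\bd$, $\cW$ and $a_{i+1},\ldots,a_n$. The same recursion computes the multiplicities in $P_1'$. Therefore $P_1\cong P_1'$ and
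$g(\cZ)=g(\cZ')$, and part (i) gives $\cZ=\cZ'$.
\end{proof}

\subsection{Example}\label{ex:components}
Let $Q$ be the quiver $1\leftarrow2\leftarrow3$, and let $I$ be generated by the path of length two. For $m\ge2$ the module $M=S(3)\oplus P(2)^m$ has no
self-extensions, so $\cZ:=\overline{\cO_M}$ is a component. Since $\tau M=S(2)$, we have $\delta(\cZ)=m$.

Here $D(A_A)=P(2)\oplus P(3)\oplus S(3)$. A generic homomorphism $M\to D(A_A)^{m-1}$ has kernel $S(1)$ and image
$$
S(3)\oplus S(2)\oplus P(2)^{m-1}.
$$
This is a proper degeneration of $P(3)\oplus P(2)^{m-1}$. So $\kappa_t(\cZ)$ is not an irreducible component for $t=\delta(\cZ)-1$.

\end{document}
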